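\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
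\newcommand{\bp}{\mathbf p}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{The Wilson function as a spherical function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilson functions are shown to be spherical functions. The extreme invariant Markov operators on the Berezin quantization of an irreducible bounded symmetric domain of rank $r$ are determined. Their eigenvalues are self-dual Wilson functions in $r$ variables, and the spherical Fourier transform is a Wilson function transform of type I. It follows that these functions satisfy a product formula with a positive measure. On the way, multivariable Wilson polynomials are identified with Racah coefficients. In rank one the same functions are the zonal spherical functions of a Gelfand pair, which consists of a locally compact quantum group of Jordanian type and a subgroup of coideal type.
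\end{abstract}
\maketitle

\section{Introduction}
For suitable parameters the Jacobi functions are the spherical functions of the noncompact symmetric spaces of rank one. Much of their theory is explained by this fact. The Jacobi function transform is a spherical Fourier transform, and the product formula has a positive kernel because it expresses a mean value, see \cite{K1}. Koelink and Stokman \cite{KS} found the corresponding interpretation of Askey-Wilson functions, on the quantum $SU(1,1)$ group. Between these two families lie the Wilson functions $\phi_\la(x;a,b,c,d)$. Groenevelt \cite{G1} introduced them as the kernel of two unitary integral transforms, of type I and type II, and raised the question whether they too are spherical functions.

In this paper we give an affirmative answer, in any rank. The spherical functions of a symmetric space $G/K$ can be defined as follows. Among the Markov operators on $L^\infty(G/K)$ that commute with $G$, the extreme ones are the mean value operators attached to the double cosets, and their eigenvalues are the spherical functions. We apply this definition to Berezin's quantization of a bounded symmetric domain $D=G/K$, in which $L^\infty(D)$ is replaced by the algebra of operators on a weighted Bergman space with parameter $\nu$. The extreme invariant Markov operators turn out to be labelled by spectral parameters $x$ of $D$, and their eigenvalues $\Phi(x,\la)$ are symmetric in $x$ and $\la$. For the unit ball in $\C^n$ we find
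\[
\Phi(x,\la)=\frac{\Ga(n)\Ga(\nu)}{\Ga(\nu-n)}\,\Ga(\ga\pm ix)\Ga(\ga\pm i\la)\,\phi_\la\big(x;\tfrac n2,\tfrac n2,\ga,1-\ga\big),\qquad \ga=\nu-\tfrac n2 .
\]
For a domain of rank $r$, the two exceptional domains included, $\Phi$ is a Wilson function in $r$ variables: it is the kernel of a unitary transform which is diagonal on van Diejen's Wilson polynomials, and which diagonalizes a second order difference operator. As for ordinary spherical functions, the interpretation yields a Bochner theorem and a product formula with a positive measure.

In rank one we also obtain an interpretation on a quantum group. The group is not the standard deformation that carries the Askey-Wilson functions, but the other well-known deformation of $SL(2)$, the Jordanian one, and its analogue for the isometry group of the ball. This is a locally compact quantum group in the sense of \cite{KV}. For every $\nu>n$ it has a subgroup with a commutative Hecke algebra. The double coset space has two components. On one of them the spherical functions are Wilson functions, and on the other they are Wilson polynomials.

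Several ingredients come from earlier work. Wilson functions are Racah coefficients for $\mathfrak{su}(1,1)$ by \cite{G2}, and for $n=1$ our evaluation of $\Phi$ is such a coefficient. Covariant quantum channels for $SU(2)$ are studied in \cite{AN}, \cite{ARS}, and certain channels for $SU(1,1)$ in \cite{vH}. Zhang obtained multivariable continuous dual Hahn polynomials as branching coefficients \cite{Z1}, and multivariable Wilson polynomials as spherical transforms of Jacobi polynomials \cite{Z2}; a Hecke algebra approach is in \cite{G3}. The multivariable functions of \cite{GL} are nested products, and are of a different kind. Permuting the legs of an invariant tensor with four legs, which is our main device, is the crossing symmetry of the conformal bootstrap \cite{KMP}; see also \cite{VW}. The construction of the quantum group is that of Bieliavsky, Gayral, Neshveyev and Tuset \cite{BGNT}, and rests on a theorem of De Commer \cite{DC}. The use of coideals as subgroups goes back to Koornwinder \cite{K2}, and the passage from Racah coefficients to spherical functions by a twist is in the spirit of Stokman \cite{St}.

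As for Jacobi and Askey-Wilson functions, the zonal spherical functions only give a subfamily of the parameters. We do not treat four general parameters, or the transform of type II. The quantum group is constructed in rank one only.

The paper is arranged in the following way. In section \ref{sec:Wilson} we collect the facts on Wilson polynomials and Wilson functions that are needed. In section \ref{sec:sph} we classify the invariant Markov operators and define the spherical functions $\Phi$.

In section \ref{sec:transform} we show that Wilson polynomials are Racah coefficients. From this we obtain the spherical Fourier transform, and the identification of $\Phi$ with a Wilson function.

In section \ref{sec:prod} we derive the product formula, and a summation formula for compact quotients of $D$.

In section \ref{sec:QG} we construct the quantum group and its subgroups, and we determine the spherical functions.\\

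\emph{Notations.}
A sign $\pm$ in the argument of a $\Ga$-function denotes the product over all choices of signs. Inner products are linear in the first variable, and $|f\rangle\langle f'|$ is the operator $\ip{\,\cdot\,}{f'}f$. Integrals of vectors and operators are weak integrals. For an operator on a tensor product, subscripts indicate the factors on which it acts.

\section{Wilson polynomials and Wilson functions}\label{sec:Wilson}
Fix $r\ge1$ and $\al,\ga,\tau>0$, and put $\rho_j=\al+\tau(r-j)$ for $1\le j\le r$. Let $\cP$ be the space of symmetric polynomials in $x_1^2,\dots,x_r^2$, with degrees counted in these squares. Its monomial basis is labelled by the partitions $m$ with at most $r$ parts. We order these first by $|m|$ and then lexicographically. Consider the weight
\begin{equation}\label{eq:M}
M(x)=\prod_{j}\frac{\Ga(\al\pm ix_j)^2\,\Ga(\ga\pm ix_j)^2}{\Ga(\pm2ix_j)}\prod_{j<k}\frac{\Ga(\tau\pm ix_j\pm ix_k)}{\Ga(\pm ix_j\pm ix_k)},\qquad x\in\R^r .
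\end{equation}
The Wilson polynomials $p_m$ with parameters $(\al,\al,\ga,\ga;\tau)$ were introduced by van Diejen \cite{vD1}, \cite{vD2}. They are triangular in the dominance order, and mutually orthogonal with respect to $M$. So they also result from the Gram-Schmidt process in our order. We normalize them by $p_m(i\rho)=1$. They satisfy
\begin{equation}\label{eq:La}
\La p_m=E_mp_m,\qquad E_m=\sum_jm_j\big(m_j+2\al+2\ga-1+2\tau(r-j)\big).
\end{equation}
Here $\La=\sum_j\big[A_j(x)(T_j^{-1}-1)+A_j(-x)(T_j-1)\big]$, where $T_j$ shifts $x_j$ by $i$, and
\[
A_j(x)=\frac{(\al+ix_j)^2(\ga+ix_j)^2}{2ix_j(2ix_j+1)}\prod_{k\ne j}\frac{(\tau+ix_j+ix_k)(\tau+ix_j-ix_k)}{(ix_j+ix_k)(ix_j-ix_k)} .
\]

Let $\Si$ be the quotient of $\R^r$ by the signed permutations. We often use the following fact, which follows from the analyticity of the Fourier transform, and which we call the moment principle. A complex measure on $\Si$ whose variation integrates $e^{\eps|x|}$ for some $\eps>0$ is zero if it annihilates $\cP$.

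Now let $r=1$. The Wilson function \cite[(3.2)]{G1} with parameters $(\al,\al,\ga,1-\ga)$ is, in Bailey's notation for the very-well poised ${}_7F_6$-series,
\begin{equation}\label{eq:phi}
\phi_\la(x)=\frac{\Ga(2\al+\ga+i\la)\;W(2\al+\ga-1+i\la;\,\al+ix,\al-ix,\al+i\la,\al+i\la,\ga+i\la)}{\Ga(2\al)\,\Ga(\al+\ga)^2\,\Ga(\ga-i\la)\,\Ga(\al+\ga+i\la\pm ix)} .
\end{equation}
These parameters are equal to their dual parameters. The function $\phi_\la(x)$ is entire, and symmetric in $x$ and $\la$. By \cite[Prop.~4.4, (4.3)]{G1},
\begin{equation}\label{eq:growth}
\phi_\la(x)=\mathcal O\big(x^{1-2\al-2\ga}e^{\pi x}\big),\qquad x\to\infty,
\end{equation}
locally uniformly for $\la>0$. By \cite[Thm.~6.7]{G1} the transform of type I acts on the polynomials by
\begin{equation}\label{eq:G67}
\frac1{2\pi}\int_0^\infty p_m(x)\phi_\la(x)M(x)\,dx=(-1)^mp_m(\la).
\end{equation}

\section{Spherical functions on a quantized domain}\label{sec:sph}
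\subsection{Bounded symmetric domains}\label{ssec:dom}
The facts in this subsection are standard; see \cite{He} for spherical functions and \cite{FK} for Bergman spaces.

Let $D$ be an irreducible bounded symmetric domain of rank $r$, in its Harish-Chandra realization. Let $G$ be the identity component of its automorphism group, $K$ the stabilizer of $0$, and $\mathfrak g_\C=\mathfrak p^-\oplus\mathfrak k_\C\oplus\mathfrak p^+$. We write the two characteristic multiplicities of $D$ as $2\tau$ and $2\al-1$. Then the genus is $2\rho_1+1$. For the unit ball in $\C^n$ we have $r=1$ and $\al=n/2$, and $\tau$ plays no role.

Let $\vp_x$, $x\in\C^r$, be the spherical functions of $D$. They are parametrized so that $\vp_{i\rho}=1$, and so that the Laplacian has eigenvalue $-|\rho|^2-\sum x_j^2$. We also view $\vp_x$ as an invariant symmetric kernel $\vp_x(z,w)$. Modulo signed permutations, let $\Si^+$ and $\Si^b$ be the sets of $x$ for which $\vp_x$ is positive definite, respectively bounded. Then $\Si\subset\Si^+\subset\Si^b$, and on $\Si^b$ we have $|\vp_x|\le1$ and $|\Im x_j|\le\rho_1$. If $e$ is a $K$-fixed vector in a representation $\si$ of $G$, we write $e_z=\si(g)e$ for $z=g\cdot0$. For $x\in\Si^+$ there is an irreducible unitary representation $\si_x$, with a $K$-fixed unit vector $e^x$, such that $\vp_x(z,w)=\ip{e^x_z}{e^x_w}$.

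Fix a real number $\nu>2\rho_1$, and put $\ga=\nu-\rho_1$. Let $H$ be the weighted Bergman space with reproducing kernel $h(z,w)^{-\nu}$, where $h$ is the Jordan triple determinant. It carries an irreducible, square integrable, projective unitary representation $U$ of $G$. The $K$-finite vectors form the space $\cV$ of polynomials, and $\mathfrak p^-$ acts on it by the derivations with constant coefficients. Let $k_z$ be the normalized reproducing kernel at $z$, so $k_0=1$, and let $P_z=|k_z\rangle\langle k_z|$. We normalize the invariant measure $dz$ on $D$, and with it the Haar measure on $G$, by
\[
\int_DP_z\,dz=1 .
\]
An operator $T$ on $H$ is determined by its symbol $z\mapsto\ip{Tk_z}{k_z}$, since $\ip{Tk_w}{k_z}$ is sesquiholomorphic up to a nonvanishing factor. Put $\beta(z,w)=|\ip{k_z}{k_w}|^2$. Then $\beta(z,0)=h(z,z)^\nu$, and $h(z,z)^s$ is integrable for $s>2\rho_1$. Berezin \cite{Be}, and in general Unterberger and Upmeier \cite{UU}, proved that
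\begin{equation}\label{eq:b}
\int_D\beta(z,w)\vp_x(w)\,dw=b(x)\vp_x(z),\qquad b(x)=\prod_j\frac{\Ga(\ga\pm ix_j)}{\Ga(\ga\pm\rho_j)},\qquad x\in\Si^b .
\end{equation}
Since $\ga>\rho_1$, the function $b$ has no zeros or poles on $\Si^b$. It decays exponentially on $\Si$.

Let $d\mu$ be the Plancherel measure of $D$ on $\Si$. By the Gindikin-Karpelevich formula its density is, up to a constant, the weight \eqref{eq:M} without the factors $\Ga(\ga\pm ix_j)^2$. Hence
\begin{equation}\label{eq:dm}
dm(x):=b(x)^2\,d\mu(x)=\text{const}\cdot M(x)\,dx .
\end{equation}
We put $\mathcal M=L^2(\Si,dm)$. By the moment principle the $p_m$ form an orthogonal basis of $\mathcal M$.

By the Hua-Schmid theorem, $S(\mathfrak p^+)=\bigoplus S_m$ and $\cV=\bigoplus\cV_m$ are sums of inequivalent irreducible $K$-modules. They are labelled by the partitions $m$ with at most $r$ parts, and are homogeneous of degree $|m|$. The map $X\mapsto X1$ is an isomorphism of $S_m$ onto $\cV_m$. Let $X_{m,i}$ be an orthonormal basis of $S_m$, and put $v_{m,i}=X_{m,i}1$. The function
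\[
\ell_m(x)=\sum_i\|\si_x(X_{m,i})e^x\|^2,\qquad x\in\Si^+,
\]
is the eigenvalue of a Shimura operator. It is a polynomial in $\cP$ of degree $|m|$, whose part of top degree is a nonzero multiple of a Jack polynomial with leading monomial $m$, see \cite{Sh}, \cite{SZ}. So the $\ell_m$ form a basis of $\cP$ which is triangular in our order.

Finally, let $f,f'$ be smooth integrable functions on $D$, viewed on $G$, all of whose right derivatives are square integrable. The Plancherel theorem gives
\begin{equation}\label{eq:Planch}
\sum_i\int_GX_{m,i}f\;\overline{X_{m,i}f'}\,dg=\int_\Si\ell_m(x)\Big(\iint\vp_x(z,w)f(z)\overline{f'(w)}\,dz\,dw\Big)d\mu(x),
\end{equation}
where the outer integral converges absolutely.

\subsection{Intertwiners}
For a unitary representation $\si$ of $G$ on a Hilbert space $\cK$, let $I(\si)$ be the space of bounded operators $J:H\to\cK\otimes H$ with $(\si(g)\otimes U(g))J=JU(g)$. By Schur's lemma $J'^*J$ is a scalar $\ip J{J'}$, and this makes $I(\si)$ a Hilbert space. For $e\in\cK^K$ we define
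\[
J^0_ef=\int_De_z\otimes P_zf\,dz,\qquad \mathsf be=\int_D\beta(z,0)\,e_z\,dz .
\]
The Cauchy-Schwarz inequality gives $\|J_e^0\|\le\|e\|$, so $J^0_e\in I(\si)$.

\begin{lem}\label{lem:J}
The operator $\mathsf b$ on $\cK^K$ is positive and injective. The map $e\mapsto J_e=J^0_{\mathsf b^{-1/2}e}$ extends to a unitary operator from $\cK^K$ onto $I(\si)$.
\end{lem}
\begin{proof}
For $J\in I(\si)$ let $\delta(J)=(1\otimes\langle k_0|)Jk_0$. This vector is fixed by $K$, and $(1\otimes\langle k_z|)Jk_z=\delta(J)_z$. Since operators are determined by their symbols, $\delta$ is injective.

For $e\in\cK^K$, the vector $J^*(e\otimes k_0)$ transforms under $K$ in the same way as $k_0$. So it is a multiple of $k_0$, namely $\ip e{\delta(J)}k_0$. Then $J^*(e_z\otimes k_z)=\ip e{\delta(J)}k_z$ for all $z$, and integration gives
\[
\ip{J^0_e}{J}=\ip e{\delta(J)} .
\]
Hence only $J=0$ is orthogonal to all $J^0_e$. Furthermore $\delta(J^0_e)=\mathsf be$, so that $\ip{J^0_e}{J^0_{e'}}=\ip e{\mathsf be'}$. This shows that $\mathsf b$ is positive. In the spectral decomposition of $\cK^K$ it acts by $b(x)$, which has no zeros. So $\mathsf b$ is injective, and the lemma follows.
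\end{proof}

\subsection{Invariant Markov operators}
An invariant Markov operator is a normal, unital, completely positive map $\Psi:B(H)\to B(H)$ that commutes with conjugation by all $U(g)$. For $x\in\Si^+$ let $J_x$ be the isometry in $I(\si_x)$ that corresponds to $e^x$. It defines the invariant Markov operator
\begin{equation}\label{eq:Psi}
\Psi_x(T)=J_x^*(1\otimes T)J_x=\frac1{b(x)}\iint\vp_x(z,w)\,P_zTP_w\,dz\,dw .
\end{equation}
Note that $\Psi_{i\rho}$ is the identity. The next result is the analogue of Bochner's theorem.

\begin{thm}\label{thm:Bochner}
The map $\om\mapsto\int\Psi_x\,d\om(x)$ is an affine bijection from the probability measures on $\Si^+$ onto the invariant Markov operators. In particular, the extreme invariant Markov operators are the $\Psi_x$, $x\in\Si^+$.
\end{thm}
\begin{proof}
Let $\Psi$ be an invariant Markov operator. By the covariant form of Stinespring's theorem \cite{Sc}, $\Psi(T)=J^*(1\otimes T)J$ for some unitary representation $\si$ and some isometry $J\in I(\si)$. By Lemma \ref{lem:J}, $J=J_e$ for a $K$-fixed unit vector $e$, and we may assume that $e$ is cyclic. By the Bochner-Godement theorem, $\ip{e_z}{e_w}=\int\vp_x(z,w)\,d\om(x)$ for a unique probability measure $\om$ on $\Si^+$. Then $\si$, $e$ and $J$ are the direct integrals of $\si_x$, $e^x$ and $J_x$ with respect to $\om$. So $\Psi=\int\Psi_x\,d\om$.

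Conversely, each such integral is an invariant Markov operator. From $\delta(J_x)=b(x)^{1/2}e^x$ we find
\[
\big\langle\Psi(|k_z\rangle\langle k_w|)k_w,k_z\big\rangle=\int b(x)\vp_x(z,w)\,d\om(x).
\]
So $\Psi$ determines $b\,d\om$, and hence $\om$.
\end{proof}

\subsection{The spherical functions}
For $x,\la\in\Si^b$ we define
\begin{equation}\label{eq:Phi}
\Phi(x,\la)=\frac1{b(x)b(\la)}\iiint\vp_x(z,w)\,\vp_\la(0,u)\,\Tr(P_0P_zP_uP_w)\,dz\,du\,dw .
\end{equation}
The integral converges absolutely, uniformly in $x$ and $\la$. Indeed, $\beta^{1/2}=h^{\nu/2}$ lies in $L^2(D)\cap L^q(D)$ for some $q<2$. By the Kunze-Stein phenomenon \cite{Co}, $\beta^{1/2}*\beta^{1/2}$ lies in $L^2(D)$, and its squared norm is the integral of $|\Tr(P_0P_zP_uP_w)|$. So $\Phi$ is continuous, and analytic in the interior of $\Si^b$ in each variable.

The Toeplitz operator $T_\la=\int\vp_\la(z)P_z\,dz$ is bounded. It is nonzero, since its symbol is $b(\la)\vp_\la$.

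\begin{prop}\label{prop:Phi}
We have $\Phi(x,\la)=\Phi(\la,x)$. For $x\in\Si^+$ and $\la\in\Si^b$,
\[
\Psi_x(T_\la)=\Phi(x,\la)\,T_\la .
\]
In particular $|\Phi(x,\la)|\le1$ for these $x$ and $\la$, and $\Phi(i\rho,\la)=1$.
\end{prop}
\begin{proof}
The function $\vp_x(z,w)\vp_\la(y,u)\Tr(P_yP_zP_uP_w)$ on $D^4$ is $G$-invariant. Since $G$ is unimodular, its integral over three of the variables does not depend on which variable is kept fixed. A cyclic shift of $(y,z,u,w)$ interchanges $x$ and $\la$. This gives the symmetry.

For $x\in\Si^+$ put
\begin{equation}\label{eq:q}
q_x(u)=\ip{\Psi_x(P_u)k_0}{k_0}=\frac1{b(x)}\iint\vp_x(z,w)\,\Tr(P_0P_zP_uP_w)\,dz\,dw .
\end{equation}
This is a $K$-invariant probability density on $D$, with spherical transform $b(\la)\Phi(x,\la)$. By invariance, the symbol of $\Psi_x(T_\la)$ is the convolution of $\vp_\la$ with $q_x$. So it is $\Phi(x,\la)$ times the symbol of $T_\la$. The bound holds because $\Psi_x$ is a contraction.
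\end{proof}

We call the functions $\Phi(x,\la)$ the spherical functions of the quantized domain.

\section{The spherical Fourier transform}\label{sec:transform}
The function $\Phi$ compares two ways of grouping the factors of $H\otimes\overline H\otimes H\otimes\overline H$ into pairs $H\otimes\overline H$. In this section we determine $\Phi$ by using the third grouping, into $H\otimes H$ and its conjugate, which has a discrete spectrum.

\subsection{Racah coefficients}
We view $H\otimes H$ as a space of functions of $(z,w)$. The polynomials annihilated by $\mathfrak p^-$ are the polynomials in $z-w$. Consequently, see \cite{JV},
\[
H\otimes H=\bigoplus_m\cH_m ,
\]
where $\cH_m$ is generated by the polynomials $v(z-w)$, $v\in\cV_m$. These representations are irreducible and mutually inequivalent. The polynomials of lowest degree in $\cH_m$ are exactly its generators. The flip of the two factors acts on $\cH_m$ by $(-1)^{|m|}$. Let $\Pi_m$ be the projection onto $\cH_m$.

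\begin{lem}\label{lem:tri}
Let $|m|\ge|\kappa|$ and $m\ne\kappa$. Then $\Pi_m(v\otimes1)=\Pi_m(1\otimes v)=0$ for $v\in\cV_\kappa$. The numbers
\[
t_{\kappa m}=\sum_i\big\langle\Pi_m(v_{\kappa,i}\otimes1),1\otimes v_{\kappa,i}\big\rangle
\]
therefore vanish for such $m$. Moreover $t_{\kappa\kappa}\ne0$.
\end{lem}
\begin{proof}
The projections commute with $K$, so they preserve degrees and $K$-types. This gives the first statement. Using the flip, $t_{\kappa\kappa}=(-1)^{|\kappa|}\sum_i\|\Pi_\kappa(v_{\kappa,i}\otimes1)\|^2$. This is nonzero, because $\ip{v\otimes1}{v(z-w)}=\|v\|^2$ for $v\in\cV_\kappa$.
\end{proof}

For $x\in\Si^+$ consider the Toeplitz operator on $H\otimes H$ given by
\[
R_x=\iint\vp_x(z,w)\,P_z\otimes P_w\,dz\,dw .
\]
It is bounded, self-adjoint, and commutes with $G$. Let $s_{f,f'}(z)=\ip f{k_z}\ip{k_z}{f'}$ be the symbol of $|f\rangle\langle f'|$. Then
\begin{equation}\label{eq:Rform}
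\big\langle R_x(f_1\otimes f_3),f_2\otimes f_4\big\rangle=\iint\vp_x(z,w)\,s_{f_1,f_2}(z)\,\overline{s_{f_4,f_3}(w)}\,dz\,dw .
\end{equation}
So $R_x$ is the invariant tensor that couples the two pairs $H\otimes\overline H$ through $\si_x$, and its eigenvalues on the $\cH_m$ are Racah coefficients.

\begin{thm}\label{thm:Racah}
For $x\in\Si^+$ we have
\[
R_x=b(x)^2\sum_mp_m(x)\,\Pi_m ,
\]
where the $p_m$ are the Wilson polynomials with parameters $(\al,\al,\ga,\ga;\tau)$. For $P\in\cP$ and all $f_j\in H$,
\begin{equation}\label{eq:QP}
\int_\Si P(x)\big\langle R_x(f_1\otimes f_3),f_2\otimes f_4\big\rangle\,d\mu(x)=\sum_m\ip P{p_m}_{\mathcal M}\,\big\langle\Pi_m(f_1\otimes f_3),f_2\otimes f_4\big\rangle .
\end{equation}
\end{thm}
\begin{proof}
By Schur's lemma $R_x=b(x)^2\sum_mg_m(x)\Pi_m$ for certain real numbers $g_m(x)$. Since $R_{i\rho}=1$, we have $g_m(i\rho)=1$.

First we show that $g_m$ is a polynomial. The map $T\mapsto\int\ip{Tk_z}{k_z}\,e^x_z\,dz$, from the trace class operators to $\si_x$, is bounded and equivariant. It sends $P_0$ to $b(x)e^x$. Since $\mathfrak p^-$ annihilates $k_0$, the element $X\in S(\mathfrak p^+)$ sends $P_0$ to $|X1\rangle\langle1|$. Hence
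\[
\int s_{v_{\kappa,i},1}(z)\,e^x_z\,dz=b(x)\,\si_x(X_{\kappa,i})e^x .
\]
We take $f_1=f_4=v_{\kappa,i}$ and $f_2=f_3=1$ in \eqref{eq:Rform}, and sum over $i$. This gives
\begin{equation}\label{eq:tl}
\sum_mt_{\kappa m}\,g_m(x)=\ell_\kappa(x).
\end{equation}
By Lemma \ref{lem:tri} and induction, $g_m$ is a nonzero multiple of $\ell_m$ plus a polynomial in $\cP$ of lower degree.

Next we prove orthogonality. On $G$ we have $s_{f,f'}(g)=\ip f{U(g)1}\ip{U(g)1}{f'}$. Right differentiation by $\mathfrak p^+$ annihilates the first factor, so
\[
(Xs_{f,f'})(g)=\ip f{U(g)1}\ip{U(g)X1}{f'},\qquad X\in S(\mathfrak p^+).
\]
Since $U$ is square integrable, \eqref{eq:Planch} applies to these symbols. We write $F=f_1\otimes f_3$, $F'=f_2\otimes f_4$ and $U_g=U(g)\otimes U(g)$. Then \eqref{eq:Planch} and \eqref{eq:Rform} give
\begin{equation}\label{eq:lk}
\int_\Si\ell_\kappa(x)\ip{R_xF}{F'}\,d\mu(x)=\sum_i\int_G\big\langle F,U_g(1\otimes v_{\kappa,i})\big\rangle\big\langle U_g(v_{\kappa,i}\otimes1),F'\big\rangle\,dg .
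\end{equation}
By linearity this holds for all polynomials $F,F'$. Let $F=F'$ be a nonzero polynomial in $\cH_m$, with $|m|\ge|\kappa|$ and $m\ne\kappa$. The right hand side vanishes by Lemma \ref{lem:tri}. The left hand side is $\ip{\ell_\kappa}{g_m}_{\mathcal M}\|F\|^2$. So the $g_m$ are mutually orthogonal in $\mathcal M$. They are also triangular, so $g_m=p_m$ by \eqref{eq:dm}.

Now \eqref{eq:QP} is clear for polynomials $f_j$. The sum on its right hand side is finite. By \eqref{eq:lk} and square integrability, its left hand side is bounded by a constant times $\prod\|f_j\|$. So \eqref{eq:QP} holds for all $f_j\in H$.
\end{proof}

\subsection{The transform}
For $f\in L^1(\Si,d\mu)$ we define the spherical Fourier transform by
\[
(\cU f)(\la)=\int_\Si f(x)\Phi(x,\la)\,d\mu(x),\qquad\la\in\Si .
\]
Equivalently we may use $\cF=b^{-1}\circ\cU\circ b$. This is the integral operator with respect to $dm$ whose kernel is $\Phi(x,\la)/b(x)b(\la)$.

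\begin{thm}\label{thm:transform}
For every partition $m$ we have $\cF p_m=(-1)^{|m|}p_m$. The restriction of $\cU$ to $L^1\cap L^2$ extends to a unitary operator on $L^2(\Si,d\mu)$, which is its own inverse.
\end{thm}
\begin{proof}
Take $P=p_m$ in \eqref{eq:QP}. Then the right hand side is multiplied by $(-1)^{|m|}$ when $f_2$ and $f_4$ are interchanged. By \eqref{eq:Rform}, \eqref{eq:q} and \eqref{eq:b},
\[
\big\langle R_x(k_0\otimes k_u),k_u\otimes k_0\big\rangle=b(x)q_x(u),\qquad
\big\langle R_x(k_0\otimes k_u),k_0\otimes k_u\big\rangle=b(x)^2\vp_x(u).
\]
Therefore
\[
\int_\Si p_m(x)b(x)q_x(u)\,d\mu(x)=(-1)^{|m|}\int_\Si p_m(x)b(x)^2\vp_x(u)\,d\mu(x).
\]
The left hand side is integrable in $u$, because $q_x$ is a probability density. By Fubini's theorem its spherical transform is $b\cdot\cU(bp_m)$. The right hand side is the inverse spherical transform of $(-1)^{|m|}b^2p_m$. So $\cU(bp_m)=(-1)^{|m|}bp_m$.

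The functions $bp_m$ form an orthogonal basis of $L^2(\Si,d\mu)$. Let $\cU'$ be the unitary involution that multiplies $bp_m$ by $(-1)^{|m|}$. For $f\in L^1\cap L^2$ the function $\cU f$ is bounded. Since $\Phi$ is symmetric, $\cU f$ and $\cU'f$ have the same integral against each $bp_m\,d\mu$. By the moment principle they are equal.
\end{proof}

So $\cF$ has, in any number of variables, the property \eqref{eq:G67} of the Wilson function transform of type I. It also diagonalizes a difference operator.

\begin{prop}\label{prop:L}
Let $N$ be multiplication by $\sum x_j^2$. There is a constant $C$ such that $L=\La-N+C$ satisfies $\cF L=N\cF$ on $\cP$.
\end{prop}
\begin{proof}
Let $Q_P$ denote the expression \eqref{eq:QP}. It is a $\mathfrak g$-invariant functional of $f_1\otimes\overline{f_2}\otimes f_3\otimes\overline{f_4}\in\cV\otimes\overline\cV\otimes\cV\otimes\overline\cV$, and it determines $P$. Let $\mathcal C$ be the Casimir element, normalized to act on $D$ as the Laplacian, and let $\mathcal C_{jk}$ be its action on the tensor product of the factors $j$ and $k$. By invariance, $Q_P\circ(\mathcal C_{12}+\mathcal C_{13}+\mathcal C_{14})$ is $Q_P$ times the sum of the Casimir eigenvalues of the four factors.

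Put $N'=N+|\rho|^2$. Taking symbols is equivariant, so $Q_P\circ\mathcal C_{12}=-Q_{N'P}$ by \eqref{eq:Rform}. Interchanging $f_2$ and $f_4$ turns $Q_P$ into $Q_{\cF P}$, by Theorem \ref{thm:transform}. So $Q_P\circ\mathcal C_{14}=-Q_{\cF N'\cF P}$.

The contragredient of $\cH_m$ has highest weight $-2\nu\varpi-\sum m_j\eta_j$. Here the strongly orthogonal roots $\eta_j$ are orthonormal, $\ip\varpi{\eta_j}=\frac12$, and the half sum of the positive roots of $\mathfrak g_\C$ has inner product $\frac12+\tau(j-1)$ with $\eta_j$, see \cite{FK}. So $\mathcal C$ acts on $\cH_m$ by
\[
C'+\sum_jm_j\big(m_j+2\nu-1-2\tau(j-1)\big)=C'+E_m ,
\]
with $C'$ independent of $m$. By \eqref{eq:La} this means $Q_P\circ\mathcal C_{13}=Q_{(\La+C')P}$. Adding the three identities shows that $\La-N-\cF N\cF$ is a scalar.
\end{proof}

For $r=1$ the operator $L$ is, up to an additive constant, the difference operator of \cite[Prop.~3.1]{G1}; see the proof of \cite[Prop.~6.6]{G1}.

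\subsection{Rank one}
\begin{thm}\label{thm:rank1}
Let $D$ be the unit ball in $\C^n$, let $\nu>n$ and $\ga=\nu-n/2$. For $|\Im x|,|\Im\la|\le n/2$,
\[
\Phi(x,\la)=\frac{\Ga(n)\Ga(\nu)}{\Ga(\nu-n)}\,\Ga(\ga\pm ix)\Ga(\ga\pm i\la)\,\phi_\la\big(x;\tfrac n2,\tfrac n2,\ga,1-\ga\big),
\]
and $\cF$ is the Wilson function transform of type I with these parameters.
\end{thm}
\begin{proof}
Fix $\la>0$, and consider the measures
\[
\frac{\Phi(x,\la)}{b(x)b(\la)}\,dm(x)\qquad\text{and}\qquad\frac1{2\pi}\phi_\la(x)M(x)\,dx .
\]
They decay exponentially, by Proposition \ref{prop:Phi} and \eqref{eq:growth}. They have the same integral against each $p_m$, by Theorem \ref{thm:transform} and \eqref{eq:G67}. So they are equal. By \eqref{eq:dm} we get $\Phi(x,\la)=C\,b(x)b(\la)\phi_\la(x)$ for a constant $C$, and by analyticity and continuity this holds on $\Si^b\times\Si^b$.

Now put $x=in/2$. Then $\Phi=b(x)=1$, and the series in \eqref{eq:phi} reduces to its first term. So $\phi_\la(in/2)^{-1}=\Ga(n)\Ga(\nu)^2\Ga(\ga\pm i\la)$. Since $b(\la)=\Ga(\ga\pm i\la)/\Ga(\nu)\Ga(\nu-n)$, we find $C=\Ga(n)\Ga(\nu)^3\Ga(\nu-n)$.
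\end{proof}

\section{The product formula and a summation formula}\label{sec:prod}
\subsection{The product formula}
\begin{thm}\label{thm:prod}
For $x,y\in\Si^+$ there is a probability measure $\om_{x,y}$ on $\Si^+$ such that
\[
\Phi(x,\la)\Phi(y,\la)=\int_{\Si^+}\Phi(z,\la)\,d\om_{x,y}(z),\qquad\la\in\Si^b .
\]
For $x,y\in\Si$ it is carried by $\Si$, and is absolutely continuous with respect to $d\mu$.
\end{thm}
\begin{proof}
The composition $\Psi_x\Psi_y$ is an invariant Markov operator. By Theorem \ref{thm:Bochner} it is equal to $\int\Psi_z\,d\om_{x,y}(z)$, and we apply this to $T_\la$.

The composition is implemented by the isometry $(1\otimes J_y)J_x\in I(\si_x\otimes\si_y)$. So $\om_{x,y}$ is the spectral measure of a $K$-fixed vector in $\si_x\otimes\si_y$. For $x,y\in\Si$, the $K$-finite matrix coefficients of $\si_x$ and $\si_y$ are bounded by multiples of $\vp_0\in L^4(D)$. Hence $\si_x\otimes\si_y$ has a dense set of square integrable matrix coefficients, and is contained in a multiple of the regular representation. This gives the last statement.
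\end{proof}

In rank one we can write down the density. This gives an inequality for Wilson functions.

\begin{cor}
Let the parameters be as in Theorem \ref{thm:rank1}, and let $x,y,z>0$. Then $d\om_{x,y}(z)=\mathsf K(x,y,z)\,d\mu(z)$, where $\mathsf K(x,y,z)=\int\Phi(x,\la)\Phi(y,\la)\Phi(z,\la)\,d\mu(\la)$. In particular,
\[
\int_0^\infty\phi_\la(x)\phi_\la(y)\phi_\la(z)\,\Ga(\ga\pm i\la)\,M(\la)\,d\la\ \ge\ 0 .
\]
\end{cor}
\begin{proof}
By \eqref{eq:growth} we have $\Phi(x,\la)=\mathcal O(\la^{-n})$, locally uniformly for $x>0$, and $d\mu$ has density $\mathcal O(\la^{2n-1})$. So $k=\Phi(x,\cdot)\Phi(y,\cdot)$ is square integrable, and $\mathsf K(x,y,\cdot)=\cU k$ is given by an absolutely convergent integral that is continuous in $z>0$. For $P\in\cP$, Theorems \ref{thm:transform} and \ref{thm:prod} give
\[
\int(\cU k)\,bP\,d\mu=\int k\;\cU(bP)\,d\mu=\int bP\,d\om_{x,y} .
\]
Now apply the moment principle.
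\end{proof}

\subsection{A summation formula}
Let $\nu$ be a positive multiple of the genus, so that $U$ is a true representation. Let $\Ga$ be a cocompact lattice in $G$, and let $f$ be a nonzero holomorphic automorphic form of weight $\nu$ for $\Ga$. We expand the $\Ga$-invariant function $|f|^2h^\nu=\sum c_j\psi_j$ in an orthonormal basis of joint eigenfunctions on $\Ga\backslash D$, with spectral parameters $x^{(j)}\in\Si^+$. The next result is a Poisson formula for $\cF$. For the disc it corresponds to the sum rules of \cite{KMP}.

\begin{thm}
For all $P\in\cP$ we have $\sum_j|c_j|^2P(x^{(j)})=\sum_j|c_j|^2(\cF P)(x^{(j)})$. More precisely, $\sum_j|c_j|^2p_m(x^{(j)})$ is zero if $|m|$ is odd, and nonnegative if $|m|$ is even.
\end{thm}
\begin{proof}
The form $f$ gives a $(\mathfrak g,K)$-map $\iota:\cV\to C^\infty(\Ga\backslash G)$ with $|\iota1|^2=|f|^2h^\nu$. The form $Q(f_1\otimes f_3,f_2\otimes f_4)=\ip{\iota f_1\cdot\iota f_3}{\iota f_2\cdot\iota f_4}$ is invariant and nonnegative, and it is not changed by flipping its first argument. So $Q=\sum_ma_m\ip{\Pi_m\,\cdot}{\cdot}$, where $a_m\ge0$, and $a_m=0$ for odd $|m|$. Since $\iota v_{\kappa,i}\cdot\overline{\iota1}=X_{\kappa,i}|\iota1|^2$, we have
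\[
\sum_mt_{\kappa m}a_m=\sum_iQ(v_{\kappa,i}\otimes1,1\otimes v_{\kappa,i})=\sum_i\big\|X_{\kappa,i}|\iota1|^2\big\|^2=\sum_j|c_j|^2\ell_\kappa(x^{(j)}).
\]
The sum converges because $|\iota1|^2$ is smooth. Comparison with \eqref{eq:tl} gives $a_m=\sum_j|c_j|^2p_m(x^{(j)})$.
\end{proof}

\section{The Jordanian quantum group}\label{sec:QG}
In this section $D$ is the unit ball in $\C^n$. Let $\theta(z)=\bar z$, and let $G^\sharp=G\rtimes\{1,\theta\}$ be the full isometry group of $D$. We write $[g]$ for left translation by $g$ on $L^2=L^2(G^\sharp)$. Let $\cW$ be the von Neumann algebra generated by the $[g]$, with comultiplication $\De[g]=[g]\otimes[g]$.

We use the following theorem of De Commer \cite{DC}. If $\Om\in\cW\otimes\cW$ is unitary and satisfies
\begin{equation}\label{eq:cocycle}
\Om_{12}(\De\otimes\id)(\Om)=\Om_{23}(\id\otimes\De)(\Om),
\end{equation}
then $\cW$ with $\De_\Om=\Om\De(\cdot)\Om^*$ is a locally compact quantum group. Its dual $\mathbb G$ is a deformation of $G^\sharp$, with group algebra $\cW$. The functions on $\mathbb G$ that we use form the Fourier algebra. This is the predual $\cW_*$, with the product $\om\cdot\om'=(\om\otimes\om')\circ\De_\Om$. For $\Om=1$ this is the pointwise product of the functions $g\mapsto\om([g])$.

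\subsection{The twist}
Choose an Iwasawa subgroup $AN\subset G$ that is normalized by $\theta$, and put $Q=AN\rtimes\{1,\theta\}$. The centre $Z$ of $N$ is a line, and $Q/N\cong\R^\times$ acts simply transitively on its nontrivial characters. By the Stone-von Neumann theorem and Mackey's theory, every unitary representation of $Q$ without $Z$-fixed vectors is a multiple of one irreducible representation $(\pi,V)$. This applies to the regular representation of $Q$. So $\pi$ identifies the subalgebra $\cW_Q\subset\cW$ generated by $Q$ with $B(V)$.

It also applies to $\pi\otimes\pi$. Here the multiplicity is infinite, because the quotient of the generators of $Z$ in the two factors commutes with $Q$ and has continuous spectrum. So $\pi\otimes\pi\cong1\otimes\pi$ on $V\otimes V$. Hence there is a unitary $Y\in\cW_Q\otimes B(V)$ with
\begin{equation}\label{eq:Y}
Y\big([q]\otimes\pi(q)\big)Y^*=1\otimes\pi(q),\qquad q\in Q .
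\end{equation}
Both $Y_{13}Y_{23}$ and $(\De\otimes\id)(Y)$ conjugate $[q]\otimes[q]\otimes\pi(q)$ into $1\otimes1\otimes\pi(q)$. Since $\pi$ is irreducible, there is a unitary $\Om\in\cW_Q\otimes\cW_Q$ with
\begin{equation}\label{eq:Om}
Y_{13}Y_{23}=\Om_{12}\,(\De\otimes\id)(Y).
\end{equation}
Expanding $Y_{14}Y_{24}Y_{34}$ in two ways gives \eqref{eq:cocycle}. This defines the quantum group $\mathbb G$. It does not depend on $\nu$.

\begin{rem}
For $n=1$ we have $G^\sharp=PGL(2,\R)$ and $Q=\R\rtimes\R^\times$. The group $Q$ acts on $V=L^2(\R^\times,dy/|y|)$ by dilations and by the multiplications $e^{ity}$. We can take $(YF)(y,s)=F\big(\frac{sy}{1+y},\frac s{1+y}\big)$, and then \eqref{eq:Om} gives
\[
(\Om F)(y_1,y_2)=F\big(y_1(1+y_2),y_2\big).
\]
Formally $\Om=\exp\big(y\partial_y\otimes\log(1+y)\big)$, which is the Jordanian twist \cite{Og}.
\end{rem}

\subsection{The subgroups}
Let $\nu>n$. The restriction of $U$ to $AN$ is a true representation. It is irreducible, and the spectrum of $Z$ is a half-line \cite{RV}. So we may realize $\pi$ on $V=H_+\oplus H_-$, where $H_\pm=H$, by letting $s\in AN$ act as $U(s)\oplus U(\theta s\theta)$ and letting $\theta$ interchange the summands.

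Let $\si$ be a unitary representation of $G^\sharp$ on $\cK$. We call a $Q$-intertwiner $J:V\to\cK\otimes V$ invariant if it maps $H_+$ into $\cK\otimes H_+$, and if its restriction $J^+$ to $H_+$ lies in $I(\si)$. Every $J^+\in I(\si)$ extends uniquely to an invariant intertwiner, which is given on $H_-$ by
\begin{equation}\label{eq:Jminus}
J^-=(\si(\theta)\otimes1)J^+ .
\end{equation}
By \eqref{eq:Y} and Schur's lemma, the $Q$-intertwiners $V\to L^2\otimes V$ are exactly the operators
\[
J[\xi]f=Y^*(\xi\otimes f),\qquad\xi\in L^2,
\]
and $J[\xi']^*J[\xi]=\ip\xi{\xi'}$. We define $\bp=\bp_\nu$ to be the projection onto the closed subspace of those $\xi$ for which $J[\xi]$ is invariant. The commutant of $\cW$ preserves this subspace, so $\bp\in\cW$. In any normal representation of $\cW$, the range of $\bp$ has the same description.

For the subgroup $K$ of $G^\sharp$, the projection $\bp_K=\int_K[k]\,dk$ onto the $K$-fixed vectors satisfies $\De(\bp_K)(1\otimes\bp_K)=\bp_K\otimes\bp_K$. In a quantum group, a projection with this property describes a compact subgroup of coideal type, as given in \cite{K2} by a twisted primitive element.

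\begin{prop}\label{prop:p}
We have $\De_\Om(\bp)(1\otimes\bp)=\bp\otimes\bp$. There is a partial isometry $\mathbf v\in\cW$ with $\mathbf v^*\mathbf v=\bp_K$ and $\mathbf v\mathbf v^*=\bp$, such that $J[\mathbf ve]^+=J_e$ for all $K$-fixed $e\in L^2$.
\end{prop}
\begin{proof}
For $\xi,\eta\in L^2$, formula \eqref{eq:Om} gives
\[
(1\otimes J[\eta])J[\xi]f=(\De\otimes\id)(Y)^*\big(\Om^*(\xi\otimes\eta)\otimes f\big).
\]
So this composition is the intertwiner that belongs to the vector $\Om^*(\xi\otimes\eta)$ of the representation $\De$. Let $\bp\eta=\eta$. If also $\bp\xi=\xi$, the composition is invariant, so $\De_\Om(\bp)$ fixes $\xi\otimes\eta$.

Now let $\bp\xi=0$. For any invariant $J':V\to L^2\otimes L^2\otimes V$, the intertwiner $(1\otimes J[\eta])^*J'$ is invariant, and hence orthogonal to $J[\xi]$. So $J'$ is orthogonal to $(1\otimes J[\eta])J[\xi]$. This shows that $\De_\Om(\bp)$ annihilates $\xi\otimes\eta$, which proves the first statement.

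By Lemma \ref{lem:J}, the condition $J[\mathbf ve]^+=J_e$ defines a unitary operator from the range of $\bp_K$ onto the range of $\bp$. The construction of $J_e$ commutes with all intertwining operators. So $\mathbf v$ commutes with the commutant of $\cW$, and lies in $\cW$.
\end{proof}

\subsection{The spherical functions}
The Hecke algebra of the subgroup is $\bp\cW\bp$, and a function $\om\in\cW_*$ is called bi-invariant if $\om=\om(\bp\,\cdot\,\bp)$. By Proposition \ref{prop:p} the Hecke algebra is isomorphic to $\bp_K\cW\bp_K$. The latter is generated by the radial convolution operators on $D$ and by $[\theta]\bp_K$, and these commute. So
\[
\bp\cW\bp\cong L^\infty\big(\Si\times\{\pm1\},d\mu\big)
\]
is commutative, which means that we have a Gelfand pair.

The point $(x,\eps)$ corresponds to the extension $\si_{x,\eps}$ of $\si_x$ to $G^\sharp$ in which $\theta$ acts on $e^x$ by $\eps$. In this representation $\bp$ has rank one. The zonal spherical function $\om_{x,\eps}$ is the diagonal matrix coefficient of a unit vector in its range. The bi-invariant functions are the wave packets
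\[
\om_f=\sum_\eps\int_\Si f(x,\eps)\,\om_{x,\eps}\,d\mu(x),\qquad f\in L^1\big(\Si\times\{\pm1\},d\mu\big).
\]
As usual for quantum groups, the role of double cosets is played by characters of the algebra of bi-invariant functions.

\begin{thm}\label{thm:QG}
Let $\nu>n$, and let $\Phi$ be the Wilson function of Theorem \ref{thm:rank1}. The bi-invariant functions form a commutative subalgebra of the Fourier algebra of $\mathbb G$. The functionals
\begin{align*}
\om_f&\mapsto\widehat\om_f(\la)=\sum_\eps\int_\Si f(x,\eps)\,\Phi(x,\la)\,d\mu(x),&&\la\in\Si,\\
\om_f&\mapsto\widehat\om_f[m]=\sum_\eps\int_\Si f(x,\eps)\,\eps\,b(x)p_m(x)\,d\mu(x),&&m=0,1,2,\dots,
\end{align*}
are characters of this algebra, and they separate its elements. So $\om_{x,\eps}$ has the value $\Phi(x,\la)$ at the double coset $\la$, and the value $\eps\,b(x)p_m(x)$ at the double coset $m$. For $f\in L^1\cap L^2$,
\[
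\int_\Si|\widehat\om_f(\la)|^2\,d\mu(\la)+\sum_m\frac{|\widehat\om_f[m]|^2}{\|p_m\|^2_{\mathcal M}}=2\sum_\eps\int_\Si|f(x,\eps)|^2\,d\mu(x).
\]
\end{thm}
\begin{proof}
Since $\bp\otimes\bp\le\De_\Om(\bp)$, a product of bi-invariant functions is bi-invariant.

For $\om\in\cW_*$ we define an operator on $B(V)$ by
\[
\Psi_\om(T)=(\om\otimes\id)\big(Y(1\otimes T)Y^*\big).
\]
By \eqref{eq:Om} we have $(\De_\Om\otimes\id)(Y)=Y_{13}Y_{23}\Om_{12}^*$, and $\Om_{12}$ commutes with $T_3$. Hence $\Psi_{\om\cdot\om'}=\Psi_\om\Psi_{\om'}$. So a common eigenvector of the $\Psi_{\om_f}$ gives a character.

Let $f\ge0$. Then $\om_f$ is the vector functional of $\mathbf ve$, for a $K$-fixed vector $e$ with spectral density $f$, and $\Psi_{\om_f}(T)=J[\mathbf ve]^*(1\otimes T)J[\mathbf ve]$. We decompose $J[\mathbf ve]^+=J_e$ as in the proof of Theorem \ref{thm:Bochner}. This gives
\[
\Psi_{\om_f}=\sum_\eps\int_\Si f(x,\eps)\,\Psi_{x,\eps}\,d\mu(x),
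\]
where $\Psi_{x,\eps}$ is implemented by the invariant extension of $J_x$ for the representation $\si_{x,\eps}$. By linearity this holds for all $f$.

On the block $B(H_+)$ the operator $\Psi_{x,\eps}$ is equal to $\Psi_x$. So by Proposition \ref{prop:Phi}, $T_\la\in B(H_+)$ is an eigenvector of $\Psi_{\om_f}$ with eigenvalue $\widehat\om_f(\la)$.

Next consider the block of operators $T:H_-\to H_+$. From \eqref{eq:Jminus} and $\si_{x,\eps}(\theta)e^x_w=\eps\,e^x_{\bar w}$ we obtain
\[
\Psi_{x,\eps}(T)=\frac\eps{b(x)}\iint\vp_x(z,w)\,P_zTP_{\bar w}\,dz\,dw .
\]
Put $f^\theta(z)=\overline{f(\bar z)}$, so that $P_{\bar w}f^\theta=(P_wf)^\theta$. The map $f_1\otimes f_2\mapsto|f_1\rangle\langle f_2^\theta|$ identifies $H\otimes H$ with the Hilbert-Schmidt operators in this block, and turns $\Psi_{x,\eps}$ into $\eps\,b(x)^{-1}R_x$. By Theorem \ref{thm:Racah}, $\Psi_{\om_f}$ acts on $\cH_m$ by the scalar $\widehat\om_f[m]$.

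Put $f_\pm=f(\cdot,1)\pm f(\cdot,-1)$. Then $\widehat\om_f=\cU f_+$ on $\Si$, and $\widehat\om_f[m]=\int f_-\,bp_m\,d\mu$. Suppose that all these values vanish. By Theorem \ref{thm:transform} and the symmetry of $\Phi$, the integrals $\int f_+\,bp_m\,d\mu$ vanish as well. Then $f_+=f_-=0$ by the moment principle. So the characters separate the elements, and the algebra is commutative. The last formula follows from the unitarity of $\cU$, applied to $f_+$, and from Parseval's identity for the basis $bp_m$, applied to $f_-$.
\end{proof}

So the spherical Fourier transform of $\mathbb G$ is the direct sum of the Wilson function transform of type I and the expansion in Wilson polynomials.

\begin{rem}
The second component of $G^\sharp$ is needed to make $\Om$ unitary. In the same way, the standard deformation of $SU(1,1)$ only becomes a locally compact quantum group after passing to the normalizer \cite{KK}. We have not compared the measures in Theorem \ref{thm:QG} with the Haar weights of $\mathbb G$ and its dual.
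\end{rem}

\end{document}
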